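\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ev}{\mathrm{ev}}

\title[Cowling--Haagerup constants of dense C*-subalgebras]{The Cowling--Haagerup constant of weakly dense C*-subalgebras}
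\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every von Neumann algebra with separable predual is shown to contain a weakly dense C$^*$-subalgebra with the same Cowling--Haagerup constant. Thus such an algebra with the weak$^*$ completely bounded approximation property is generated by a C$^*$-algebra with the completely bounded approximation property. The subalgebra can be taken simple if there is no finite type I summand, and there are parallel results for the bounded and positive approximation properties.
\end{abstract}

\maketitle

\section*{Introduction}

The completely bounded approximation property (CBAP) goes back to Haagerup's discovery that the reduced C$^*$-algebras of free groups have the metric approximation property (\cite{Haa79}), and to the completely bounded version of this result due to de Canni\`ere and Haagerup (\cite{dCH85}). It comes with a numerical invariant (\cite{Haa16,CH89}). The \emph{Cowling--Haagerup constant} $\Lambda(A)$ of a C$^*$-algebra $A$ is the infimum of all $C$ such that $\id_A$ is a point-norm limit of finite rank maps $T$ with $\|T\|_{\cb}\le C$. For a von Neumann algebra $M$, the constant $\Lambda^w(M)$ is defined using normal finite rank maps and point-weak$^*$ limits. Finiteness of these constants is called the CBAP and the W$^*$CBAP, respectively.

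In the main examples the two theories run in parallel. Haagerup proved that $\Lambda(C^*_r(\Gamma))=\Lambda^w(L\Gamma)$ for every discrete group $\Gamma$ (\cite{Haa16}, see also \cite[Section~12.3]{BO}), and Kraus and Ruan extended this to discrete Kac algebras (\cite{KR99}). These proofs average an arbitrary map into a multiplier, and for multipliers weak$^*$ convergence gives norm convergence on the group algebra. In the same spirit, an injective von Neumann algebra with separable predual is hyperfinite (\cite{Co76}, see also \cite[Chapter~XVI]{Tak3}), and is therefore generated by a nuclear C$^*$-algebra.

A general von Neumann algebra has no multipliers and no preferred dense subalgebra, and the choice of subalgebra matters. For instance, $\Lambda^w(B(\ell^2))=1$, but $B(\ell^2)$ contains a weakly dense copy of the full group C$^*$-algebra $C^*(\mathbb F_2)$ (\cite{Choi80}), which is not exact and so fails the CBAP. The problem addressed here is whether a good choice always exists: \emph{does a von Neumann algebra with the W$^*$CBAP contain a weakly dense C$^*$-subalgebra with the CBAP?}

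This is the counterpart for the CBAP of a question of Ozawa about exactness. He showed that a weakly exact von Neumann algebra with separable predual is a retract of the bidual of an exact operator system, and asked whether one can use an exact C$^*$-algebra and a normal $^*$-homomorphism (\cite[Theorem~2 and the comments after it]{Oz07}). Since the W$^*$CBAP implies weak exactness, Ozawa's theorem applies to our problem, and it is the closest general result known to us. It yields neither a subalgebra nor finite rank maps converging in norm. Our main theorem provides both, without any loss in the constant.

\begin{introthm}\label{thm:A}
Let $M$ be a von Neumann algebra with separable predual. There is a separable, unital, weakly dense C$^*$-subalgebra $A\subseteq M$ with $\Lambda(A)=\Lambda^w(M)$. If $M$ has no finite type I summand, then $A$ can be chosen simple.
\end{introthm}

For example, every von Neumann subalgebra of $L\mathbb F_2$ is generated by a C$^*$-algebra $A$ with $\Lambda(A)=1$. As the CBAP implies exactness, Theorem~\ref{thm:A} also answers Ozawa's question for algebras with the W$^*$CBAP. The CBAP asks for considerably more, however. Exactness is a condition on each finite dimensional subspace separately, whereas the CBAP requires maps defined on the whole algebra.

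This difference is the main obstacle in the proof. If $T$ is normal, of finite rank and strongly close to the identity on some generators, then its error is small in norm away from a projection that is close to $0$ strongly. It is natural to cut the generators down so that they vanish there. But this changes the input of $T$, and $T$ then makes new errors elsewhere. One cannot make the cut too small for $T$ to notice, because the size of the cut is dictated by $T$.

We break this circle by replacing each generator with a path $f\colon[0,1]\to M$ that starts in a matrix algebra, and by replacing the cut with a change of time $f(s)\mapsto f(\min(h,s))$, where $h$ is an almost central positive contraction. The operator $h$ descends from $1$ to $0$ in $n$ small steps. Each step has its own finite rank map, much finer than the preceding one, and $h$ is lowered by one further step on the exceptional projection of that map. Evaluating the new path at the height of a given step erases that step and all the earlier ones, while the later steps are too small for the map in question to notice. So every map receives essentially the input it was chosen for, and a partition of unity in $h$ assembles the outputs (Proposition~\ref{prop:staircase}). The algebra $A$ is obtained by repeating this infinitely often.

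Several of the supporting techniques have been used before. Quasicentral approximate units in an ideal of $2$-norm null sequences appear in work of Kirchberg and R{\o}rdam (\cite{KiRo14}). Evington and Tikuisis carry operator norm estimates through an iteration that converges only in a $2$-norm (\cite[Section~3]{ET26}). Our limit is related to the generalised inductive limits of \cite{BK97} and to Pisier's construction with cones and almost multiplicative maps (\cite{Pi20}). Finally, simplicity comes from inserting small matrix summands, as in the weakly dense Popa algebras of Brown and Brown--Dykema (\cite{Br06,BD04}).

The construction only composes the given finite rank maps with unital completely positive maps, so it applies to other approximation properties too. The first application concerns Banach space structure.

\begin{introthm}\label{thm:B}
In Theorem~\ref{thm:A}, one can also arrange that the Banach spaces $A$ and $M_*$ have the same bounded approximation constant. In particular, $A$ then has the metric approximation property if and only if $M_*$ does.
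\end{introthm}

The second concerns the weak$^*$ positive approximation property and Pisier's seemingly injective von Neumann algebras (\cite{Pi21}; the definitions are recalled in Section~\ref{sec:applications}).

\begin{introthm}\label{thm:C}
Let $M$ be a von Neumann algebra with separable predual and the weak$^*$ positive approximation property. There is a separable, unital, weakly dense C$^*$-subalgebra $A\subseteq M$ such that $\id_A$ is a point-norm limit of unital positive finite rank maps. If $M$ is seemingly injective, these can be chosen to factor through finite dimensional C$^*$-algebras by unital positive maps.
\end{introthm}

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Throughout, $M$ is a non-zero von Neumann algebra with separable predual, and $\ph$ is a faithful normal state on $M$. Put
\begin{equation}
\|x\|_\ph=\ph\big(\tfrac12(x^*x+xx^*)\big)^{1/2}\le\|x\|,\qquad x\in M.
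\end{equation}
On bounded sets this norm induces the strong$^*$ topology, and it is complete on closed operator norm balls. Multiplication and continuous functional calculus of self-adjoint elements are $\|\cdot\|_\ph$-continuous on bounded sets. A normal finite rank map sends bounded $\|\cdot\|_\ph$-null sequences to norm null sequences.

We write $a\wedge b=\min(a,b)$ for commuting self-adjoint elements, and u.c.p.\ for unital completely positive. A \emph{matrix subalgebra} is a C$^*$-subalgebra $F\subseteq M$ that contains $1_M$ and is isomorphic to some $\Mat_n$. Then $M\cong F\otimes(F'\cap M)$, so a slice map gives a normal conditional expectation $\EE_F\colon M\to F$. If $M$ has no finite type I summand, then neither does $F'\cap M$, which therefore has matrix subalgebras of every size.

\subsection{Approximation constants}
For a linear map $T$ between operator spaces, set $\|T\|_{(r)}=\|T\otimes\id_{\Mat_r}\|$ for $r\in\N$, and $\|T\|_{(\infty)}=\|T\|_\cb$. Define $\Lambda_r(A)$ and $\Lambda^w_r(M)$ in $[1,\infty]$ as in the introduction, with $\|\cdot\|_{(r)}$ in place of $\|\cdot\|_\cb$. Thus $\Lambda=\Lambda_\infty$ and $\Lambda^w=\Lambda^w_\infty$.

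\begin{definition}
An \emph{approximating family} for $M$ is a norm bounded convex set $\cC$ of normal finite rank linear maps $M\to M$ whose point-weak$^*$ closure contains $\id_M$.
\end{definition}

A convex set has the same closure in the weak$^*$ and $\sigma$-strong$^*$ topologies. Hence, given an approximating family $\cC$ and a finite set $Y\subseteq M$, there is a sequence $(T^{(i)})_{i}$ in $\cC$ with
\begin{equation}\label{eq:mazur}
\lim_{i\to\infty}\|T^{(i)}(y)-y\|_\ph=0,\qquad y\in Y.
\end{equation}

\subsection{Almost multiplicative maps}
For a u.c.p.\ map $\Phi$ between C$^*$-algebras, put
\begin{equation}
d_\Phi(x)=\|\Phi(x^*x)-\Phi(x)^*\Phi(x)\|^{1/2}.
\end{equation}
If $\Phi=V^*\pi(\cdot)V$ is a Stinespring dilation, then $d_\Phi(x)=\|(1-VV^*)\pi(x)V\|$. So $d_\Phi$ is a seminorm dominated by the norm, and
\begin{equation}\label{eq:mult}
\max\big(\|\Phi(yx)-\Phi(y)\Phi(x)\|,\ \|\Phi(x^*y)-\Phi(x)^*\Phi(y)\|\big)\le d_\Phi(x)\|y\|.
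\end{equation}
For a composition of u.c.p.\ maps, adding and subtracting $\Psi(\Phi(x)^*\Phi(x))$ gives
\begin{equation}\label{eq:comp}
d_{\Psi\circ\Phi}(x)\le d_\Phi(x)+d_\Psi(\Phi(x)).
\end{equation}

\subsection{Path algebras}
Let $\cN=\ell^\infty([0,1],M)$ be the algebra of all bounded functions $[0,1]\to M$. Write $\ev_s\colon\cN\to M$ for evaluation at $s$, and put $\|f\|_\ph=\sup_s\|f(s)\|_\ph$ for $f\in\cN$. Elements of $M$ are identified with constant functions. For a matrix subalgebra $F$, let
\begin{equation}
P_F=\{f\in\cN: f\text{ is norm continuous and }f(0)\in F\}.
\end{equation}

\begin{definition}
Let $F\subseteq G$ be matrix subalgebras, let $E\subseteq P_F$ be a finite dimensional subspace, and let $\e>0$. An \emph{$(E,\e)$-perturbation} is a u.c.p.\ map $\Phi\colon P_F\to P_G$ such that
\begin{equation}
d_\Phi(f)\le\e\|f\|\quad\text{and}\quad\|\Phi(f)-f\|_\ph\le\e\|f\|,\qquad f\in E.
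\end{equation}
\end{definition}

We will need the following consequence of Voiculescu's theorem that quasidiagonality is a homotopy invariant (\cite{Vo91}, see also \cite[Chapter~7]{BO}).

\begin{lemma}\label{lem:QD}
Let $E\subseteq P_F$ be a finite dimensional subspace and let $\e>0$. There is a u.c.p.\ map $\rho\colon P_F\to\Mat_m$, for some $m$, with $d_\rho(f)\le\e\|f\|$ and $\|\rho(f)\|\ge\frac12\|f\|$ for all $f\in E$.
\end{lemma}
\begin{proof}
Choose a separable C$^*$-subalgebra $B\subseteq M$ containing $F$ and all values of all functions in $E$. The algebra $\{f\in C([0,1],B):f(0)\in F\}$ is homotopy equivalent to $F$, so it is quasidiagonal. This gives $\rho$ on that algebra, and Arveson's theorem extends it to $P_F$.
\end{proof}

\section{Norm approximation}\label{sec:norm}

The aim of this section is to perturb a finite dimensional space of paths so that a finite rank map almost fixes it in norm. The first lemma covers a strongly small error by a strongly small, almost central element.

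\begin{lemma}\label{lem:cutoff}
Let $Z$ be a finite set of bounded $\|\cdot\|_\ph$-null sequences $z=(z_i)_i$ in $M$. Let $D\subseteq M$ be a finite dimensional abelian C$^*$-subalgebra containing $1$, let $X\subseteq M$ be finite, and let $\delta>0$. For every sufficiently large $i$ there is a positive contraction $e\in D'\cap M$ with finite spectrum such that, writing $q=\chi_{\{1\}}(e)$,
\begin{equation}
\ph(e)<\delta,\qquad\|[e,x]\|<\delta\quad(x\in X),\qquad\|(1-q)z_i\|<\delta\quad(z\in Z).
\end{equation}
\end{lemma}
\begin{proof}
The bounded $\|\cdot\|_\ph$-null sequences form a C$^*$-subalgebra $I\subseteq\ell^\infty(\N,M)$, which is an ideal in the C$^*$-algebra generated by $I$ and the constant sequences. Let $(u_\lambda)$ be a quasicentral approximate unit for this ideal (\cite{Arv77}). The sum $\sum_p pu_\lambda p$ over the minimal projections $p$ of $D$ differs from $u_\lambda$ by a norm null net. Using these sums instead, we have a net of positive contractions $u_\lambda\in I\cap D'$ with $\|[u_\lambda,x]\|\to0$ for $x\in X$ and $\|(1-u_\lambda)z\|\to0$ for $z\in Z$.

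Let $g(t)=\min(2t,1)$. Polynomial approximation shows that $\|[g(u_\lambda),x]\|\to0$. Fix a member $u=(u_i)_i$ of the net with
\begin{equation}
\|[g(u),x]\|<\delta/2\quad(x\in X),\qquad\|(1-u)z\|<\delta/2\quad(z\in Z).
\end{equation}
Choose $L\in\N$ with $2\|x\|/L<\delta/2$ for $x\in X$, let $g_0=\lfloor Lg\rfloor/L$, and set $e=g_0(u_i)$. Then $e$ has finite spectrum, commutes with $D$, and satisfies $\|[e,x]\|<\delta$. Since $q=\chi_{[1/2,1]}(u_i)$, we have $\|(1-q)z_i\|\le2\|(1-u_i)z_i\|<\delta$. Finally, $\ph(e)\le2\ph(u_i)<\delta$ for large $i$.
\end{proof}

We now define the change of time. Fix a matrix subalgebra $F$ and $n\in\N$. For $0\le j\le n$, put $t_j=j/n$ and
\begin{equation}
\psi_j(t)=\max(1-|nt-j|,0)^{1/2},\qquad t\in[0,1].
\end{equation}
Then $\sum_j\psi_j^2=1$, and $\psi_j(t)=0$ when $|t-t_j|\ge1/n$. For a positive contraction $h\in M$, define $\Psi_h\colon F\oplus M^{\oplus n}\to P_F$ and $\Phi_h\colon P_F\to P_F$ by
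\begin{align}
\Psi_h(y_0,\dots,y_n)(s)&=\sum_{j=0}^n\psi_j(h\wedge s)\,y_j\,\psi_j(h\wedge s),\label{eq:Psi}\\
\Phi_h(f)&=\Psi_h\big(f(t_0),\dots,f(t_n)\big).\label{eq:Phi}
\end{align}
The function in \eqref{eq:Psi} is norm continuous and equals $y_0$ at $s=0$, so it does belong to $P_F$. Both maps are u.c.p. The value $\Phi_h(f)(s)$ depends on $h$ only through $h\wedge s$, and it plays the role of ``$f(h\wedge s)$''.

\begin{lemma}\label{lem:time}
Let $E\subseteq P_F$ be a finite dimensional subspace, let $\e>0$, and let $n$ be so large that
\begin{equation}\label{eq:modulus}
\|f(s)-f(t)\|\le\tfrac\e2\|f\|,\qquad f\in E,\ |s-t|\le1/n.
\end{equation}
There are a finite set $X\subseteq M$ and $\delta>0$ with the following property. If $c_1,\dots,c_n\in M$ are commuting positive contractions with $\ph(1-c_j)<\delta$ and $\|[c_j,x]\|<\delta$ for all $j$ and all $x\in X$, then $\Phi_h$ is an $(E,\e)$-perturbation for $h=c_1\wedge\dots\wedge c_n$.
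\end{lemma}
\begin{proof}
Let $X$ be a basis for the span of $\{f(t_j):f\in E,\ 0\le j\le n\}$. Suppose that for every $m$ the conclusion fails with $\delta=1/m$, for a tuple with minimum $h_m$. Then there are $f_m\in E$ of norm one and $s_m\in[0,1]$ such that the elements
\begin{equation}
a_m=\big(\Phi_{h_m}(f_m^*f_m)-\Phi_{h_m}(f_m)^*\Phi_{h_m}(f_m)\big)(s_m),\quad
b_m=\big(\Phi_{h_m}(f_m)-f_m\big)(s_m)
\end{equation}
satisfy $\|a_m\|>\e^2$ or $\|b_m\|_\ph>\e$. Pass to a subsequence with $f_m\to f$ and $s_m\to s$. Write $y_j=f(t_j)$ and $v_j=\psi_j(h_m\wedge s_m)$, suppressing the dependence of $v_j$ on $m$.

Each $v_j$ is a fixed continuous function of the $m$-th commuting tuple and of $s_m$. By the Stone--Weierstrass theorem, $\|[v_j,y_l]\|\to0$ for all $j,l$. Thus, with errors measured in norm,
\begin{equation}
\begin{split}
a_m&=\sum_jv_j^2y_j^*y_j-\sum_{j,l}v_j^2v_l^2y_j^*y_l+o(1)\\
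&=\tfrac12\sum_{j,l}v_jv_l(y_j-y_l)^*(y_j-y_l)v_lv_j+o(1).
\end{split}
\end{equation}
We have $v_jv_l=0$ for $|j-l|\ge2$, and $\sum_{j,l}v_j^2v_l^2=1$. So \eqref{eq:modulus} gives $\limsup_m\|a_m\|\le\e^2/8$.

Next, $0\le s_m-h_m\wedge s_m\le1-h_m$ and $\ph(1-h_m)\le n/m$. Hence $h_m\wedge s_m\to s1$ and $v_j\to\psi_j(s)1$ in $\|\cdot\|_\ph$. It follows that $b_m$ converges in $\|\cdot\|_\ph$ to $\sum_j\psi_j(s)^2(y_j-f(s))$, which has norm at most $\e/2$ by \eqref{eq:modulus}. For large $m$ this contradicts the choice of $f_m$ and $s_m$.
\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{prop:staircase}
Let $\cC$ be an approximating family for $M$, let $E\subseteq P_F$ be a finite dimensional subspace, and let $\e>0$. There are $n\in\N$, a positive contraction $h\in M$ and $T_1,\dots,T_n\in\cC$ such that $\Phi_h$ is an $(E,\e)$-perturbation, and the finite rank map $\Theta\colon\cN\to P_F$ given by
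\begin{equation}\label{eq:Theta}
\Theta(g)=\Psi_h\big(\EE_F(g(0)),\,T_1(g(t_0)),\dots,T_n(g(t_{n-1}))\big)
\end{equation}
satisfies
\begin{equation}\label{eq:fixed}
\|\Theta(\Phi_h(f))-\Phi_h(f)\|\le\e\|f\|,\qquad f\in E.
\end{equation}
\end{proposition}
\begin{proof}
Choose $n$ satisfying \eqref{eq:modulus}, and take $X$ and $\delta$ from Lemma~\ref{lem:time}. For $j=n,n-1,\dots,1$, in that order, we choose $T_j\in\cC$, a positive contraction $e_j$ with finite spectrum, and $\eta_j>0$. With $q_j=\chi_{\{1\}}(e_j)$, the requirements are as follows.
\begin{enumerate}[label=(\alph*)]
\item The element $e_j$ commutes with $e_{j+1},\dots,e_n$, satisfies $\|[e_j,x]\|<\delta$ for $x\in X$, and has $\ph(e_j)<\min(\delta,\eta_{j+1}/n,\dots,\eta_n/n)$.
\item For all $f\in E$,
\begin{equation}
\big\|(1-q_j)\big(T_j(f(t_{j-1}))-f(t_{j-1})\big)\big\|\le\tfrac\e4\|f\|.
\end{equation}
\item For all $f\in E$ and all positive contractions $h'\in M$ with $\ph(1-h')<\eta_j$,
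\begin{equation}
\big\|T_j\big(\Phi_{h'}(f)(t_{j-1})\big)-T_j(f(t_{j-1}))\big\|\le\tfrac\e4\|f\|.
\end{equation}
\end{enumerate}

Suppose the choices have been made for the indices larger than $j$. Let $Y$ consist of the values at $t_{j-1}$ of a basis of $E$, and take $(T^{(i)})_i$ as in \eqref{eq:mazur}. Apply Lemma~\ref{lem:cutoff} to the sequences $(T^{(i)}(y)-y)_i$ for $y\in Y$, the algebra $D=C^*(1,e_{j+1},\dots,e_n)$, the set $X$, and a sufficiently small tolerance. This gives $e_j$ and $T_j=T^{(i)}$ satisfying (a) and (b). As $\ph(1-h')\to0$, the element $\psi_l(h'\wedge t_{j-1})$ tends in $\|\cdot\|_\ph$ to $1$ if $l=j-1$, and to $0$ otherwise. So $\Phi_{h'}(f)(t_{j-1})\to f(t_{j-1})$ in $\|\cdot\|_\ph$. Since $T_j$ is normal and of finite rank, and $E$ is finite dimensional, (c) holds for some $\eta_j>0$.

Now set
\begin{equation}
c_j=1-(1-t_{j-1})e_j,\qquad h=c_1\wedge\dots\wedge c_n.
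\end{equation}
By (a) and Lemma~\ref{lem:time}, $\Phi_h$ is an $(E,\e)$-perturbation.

Fix $f\in E$ with $\|f\|\le1$, and $1\le j\le n$. Put $h_j=c_1\wedge\dots\wedge c_{j-1}$, where $h_1=1$. For $l\ge j$ we have $c_l\ge t_{l-1}\ge t_{j-1}$, and therefore
\begin{equation}\label{eq:erase}
h\wedge t_{j-1}=h_j\wedge t_{j-1}.
\end{equation}
Thus $\Phi_h(f)(t_{j-1})=\Phi_{h_j}(f)(t_{j-1})$. Moreover, $\ph(1-h_j)\le\sum_{l<j}\ph(e_l)<\eta_j$ by (a), so (c) applies to $h_j$. Write
\begin{equation}
z_j=T_j\big(\Phi_h(f)(t_{j-1})\big)-f(t_j).
\end{equation}
Combining (c), (b) and \eqref{eq:modulus}, we get
\begin{equation}\label{eq:zj}
\|(1-q_j)z_j\|\le\tfrac\e4+\tfrac\e4+\tfrac\e2=\e.
\end{equation}

For every $s$, the projection $q_j$ commutes with $h\wedge s$, and $(h\wedge s)q_j\le c_jq_j=t_{j-1}q_j$. As $\psi_j$ vanishes on $[0,t_{j-1}]$, this gives $\psi_j(h\wedge s)q_j=0$. Also $\EE_F(\Phi_h(f)(0))=f(0)$. Hence
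\begin{equation}
\begin{split}
\Theta(\Phi_h(f))-\Phi_h(f)&=\Psi_h(0,z_1,\dots,z_n)\\
&=\Psi_h\big(0,(1-q_1)z_1,\dots,(1-q_n)z_n\big).
\end{split}
\end{equation}
Since $\Psi_h$ is contractive, \eqref{eq:fixed} follows from \eqref{eq:zj}.
\end{proof}

\section{Simple dense subalgebras}\label{sec:simple}

The map in \eqref{eq:Theta} reads a path at several times, but a subalgebra of $M$ will consist only of the values at time $1$. We therefore need those values to determine the paths. This is automatic when the paths form a simple C$^*$-algebra, and a second kind of perturbation will make them do so.

\begin{proposition}\label{prop:matrix}
Suppose that $M$ has no finite type I summand. Let $F$ be a matrix subalgebra, let $E\subseteq P_F$ be a finite dimensional subspace, and let $\e>0$. There are a matrix subalgebra $G\supseteq F$, say $G\cong\Mat_N$, and an $(E,\e)$-perturbation $\Phi\colon P_F\to P_G$ with the following property. For each self-adjoint $f\in E$ there are $w_1,\dots,w_N\in G$ and $\lambda\in\R$ such that
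\begin{equation}\label{eq:full}
\sum_{l=1}^Nw_l^*w_l=1,\qquad\sum_{l=1}^Nw_l^*\Phi(f)w_l=\lambda1,\qquad|\lambda|\ge\tfrac12\|f\|.
\end{equation}
\end{proposition}
\begin{proof}
Let $\e_0=\e/11$. Take $n$, $X$ and $\delta\le\e_0$ from Lemma~\ref{lem:time} for $(E,\e_0)$. For each $i\in\N$, choose a matrix subalgebra $Q_i\cong\Mat_i$ of $F'\cap M$ and a minimal projection $p_i\in Q_i$ with $\ph(p_i)\le1/i$. Apply Lemma~\ref{lem:cutoff} to the sequence $(p_i)_i$, with $D=\C1$ and the given $X$ and $\delta$. We obtain $i$, $e$ and $q=\chi_{\{1\}}(e)$ such that $p=p_i$ satisfies
\begin{equation}
\ph(p)\le\e_0^2,\qquad\|(1-q)p\|\le\e_0.
\end{equation}
Put $h=1-e$. By Lemma~\ref{lem:time} with every $c_j$ equal to $h$, the map $\Phi_h$ is an $(E,\e_0)$-perturbation.

Let $f\in P_F$ be a contraction and let $g=\Phi_h(f)$. We can write $g(s)=V^*YV$, where $Y=\operatorname{diag}(f(t_0),\dots,f(t_n))$ and $V$ is the column with entries $\psi_j(h\wedge s)$, so that $V^*V=1$. Let $V_0$ be the column $(1,0,\dots,0)^T$. Since $hq=0$, we have $Vq=V_0q$, and so $\|(V-V_0)p\|\le2\e_0$. As $p$ commutes with $f(0)$, there are norm approximations
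\begin{equation}
g(s)p\approx_{2\e_0}V^*YV_0p=V^*V_0pf(0)\approx_{2\e_0}pf(0).
\end{equation}
The same applies to $f^*$. Thus both $gp$ and $pg$ are within $4\e_0$ of $pf(0)$, which gives
\begin{equation}\label{eq:corner}
\|pg(1-p)\|\le4\e_0,\qquad\|g-(1-p)g(1-p)-pf(0)\|\le8\e_0.
\end{equation}

Take $\rho\colon P_F\to\Mat_m$ from Lemma~\ref{lem:QD} for $(E,\e_0)$, and identify $\Mat_m$ with a matrix subalgebra of $M$ commuting with $F$ and $Q_i$. These three algebras generate a matrix subalgebra $G\cong F\otimes Q_i\otimes\Mat_m$. Define a u.c.p.\ map $\Phi\colon P_F\to P_G$ by
\begin{equation}
\Phi(f)=(1-p)\Phi_h(f)(1-p)+p\rho(f).
\end{equation}
Let $f\in E$ be a contraction and again write $g=\Phi_h(f)$. The two summands of $\Phi$ take values in orthogonal corners. So \eqref{eq:comp} and \eqref{eq:corner} give
\begin{equation}
d_\Phi(f)\le\max\big(d_{\Phi_h}(f)+\|pg(1-p)\|,\ d_\rho(f)\big)\le5\e_0.
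\end{equation}
Since $p$ commutes with $\rho(f)-f(0)$, we also have
\begin{equation}
\begin{split}
\|\Phi(f)-f\|_\ph&\le\|g-f\|_\ph+8\e_0+\|p(\rho(f)-f(0))\|_\ph\\
&\le9\e_0+2\ph(p)^{1/2}\le\e.
\end{split}
\end{equation}
Hence $\Phi$ is an $(E,\e)$-perturbation.

Finally, if $f\in E$ is self-adjoint, then $\rho(f)$ has an eigenvalue $\lambda$ with $|\lambda|\ge\frac12\|f\|$. The projection $p\chi_{\{\lambda\}}(\rho(f))$ is non-zero, so it dominates a minimal projection $p'$ of $G$, and $p'\Phi(f)p'=\lambda p'$. Partial isometries $w_l\in G$ with $w_lw_l^*=p'$ and $\sum_lw_l^*w_l=1$ now satisfy \eqref{eq:full}.
\end{proof}

We now alternate the two kinds of perturbation. The resulting sequences converge only in $\|\cdot\|_\ph$. This is enough to preserve \eqref{eq:fixed}, because each map $\Theta$ turns $\|\cdot\|_\ph$-small changes of its input into norm small changes of its output.

\begin{theorem}\label{thm:main}
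Suppose that $M$ has no finite type I summand, and let $B\subseteq M$ be a separable weakly dense C$^*$-subalgebra. Let $\mathfrak C$ be a countable collection of approximating families. For every map $T$ in one of these families, fix a finite dimensional subspace $R_T\subseteq M$ containing $T(M)$. Then there is a separable, simple, unital, weakly dense C$^*$-subalgebra $A\subseteq M$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\cC\in\mathfrak C$, the map $\id_A$ is the point-norm limit of a sequence of maps of the form
\begin{equation}\label{eq:form}
a\mapsto\beta\big(\alpha(a),T_1(\pi_1(a)),\dots,T_n(\pi_n(a))\big).
\end{equation}
Here $\alpha$ is a u.c.p.\ map from $A$ to a matrix algebra $F$, the $\pi_j\colon A\to M$ are unital $^*$-homomorphisms, the $T_j$ belong to $\cC$, and $\beta\colon F\oplus M^{\oplus n}\to M$ is a u.c.p.\ map sending $F\oplus R_{T_1}\oplus\dots\oplus R_{T_n}$ into $A$.
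\item There are completely positive contractions $\sigma_k\colon B\to A$ such that $\|\sigma_k(b)-b\|_\ph\to0$ for every $b\in B$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The inductive system.}
Let $B_1\subseteq B_2\subseteq\cdots$ be finite dimensional subspaces with norm dense union in $B$. For $b\in B$, put $\iota(b)(s)=sb$. This defines a completely positive contraction $\iota\colon B\to P_F$ for every $F$.

We construct matrix subalgebras $\C1=F_1\subseteq F_2\subseteq\cdots$, finite dimensional self-adjoint subspaces $E_k\subseteq P_{F_k}$, numbers $\e_k>0$, and $(E_k,\e_k)$-perturbations $\Phi_k\colon P_{F_k}\to P_{F_{k+1}}$. For $k\le l$, write $\Phi_{k,l}=\Phi_{l-1}\circ\dots\circ\Phi_k$, with $\Phi_{k,k}=\id$.

Once $F_k$, $E_k$ and $\e_k$ are known, we obtain $F_{k+1}$ and $\Phi_k$ from Proposition~\ref{prop:matrix} if $k$ is odd. If $k$ is even, we put $F_{k+1}=F_k$ and obtain $\Phi_k$ from Proposition~\ref{prop:staircase}, applied to a family $\cC_k\in\mathfrak C$. The maps \eqref{eq:Psi} and \eqref{eq:Theta} at that step are denoted by $\Psi_k$ and $\Theta_k$. The families $\cC_k$ are chosen so that each member of $\mathfrak C$ occurs infinitely often. (If $\mathfrak C$ is empty, treat every step as odd.)

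At each step, take the next subspace large enough and the next tolerance small enough that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $E_k$ contains $F_k$ and $\Phi_{l,k}(\iota(B_k))$ for all $l\le k$.
\item $E_{k+1}$ contains $\Phi_k(f)\Phi_k(f')$ for all $f,f'\in E_k$. In particular, it contains $\Phi_k(E_k)$.
\item $\e_{k+1}\le\e_k/(2\dim F_{k+1})$.
\item For even $k$, the space $E_{k+1}$ contains $\Psi_k(F_k\oplus R_{T_1}\oplus\dots\oplus R_{T_n})$, where $T_1,\dots,T_n$ are the maps used in $\Theta_k$.
\item For even $k$, we have $\|\Theta_k(g)\|\le\e_k$ whenever $g\in\cN$ satisfies $\|g\|\le2$ and $\|g\|_\ph\le2\e_{k+1}$.
\end{enumerate}
Condition (e) can be met because $\EE_{F_k}$ and the $T_j$ are normal and of finite rank. By (c), $\sum_{l\ge k}\e_l\le2\e_k$ and $\e_k\to0$.

\emph{The limit algebra.}
Fix a free ultrafilter $\omega$ on $\N$. Define $\Gamma_k\colon P_{F_k}\to\cN$ by the weak$^*$ limits
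\begin{equation}
\Gamma_k(f)(s)=\lim_{l\to\omega}\Phi_{k,l}(f)(s).
\end{equation}
These maps are u.c.p., and $\Gamma_k=\Gamma_l\circ\Phi_{k,l}$ for $k\le l$. We claim that
\begin{equation}\label{eq:limit}
\|\Gamma_k(f)-f\|_\ph\le2\e_k\|f\|,\qquad d_{\Gamma_k}(f)\le2\e_k\|f\|,\qquad f\in E_k.
\end{equation}
Indeed, let $f\in E_k$ be a contraction. By (b), $\Phi_{k,l}(f)$ is a contraction in $E_l$, so $\|\Phi_{k,l+1}(f)-\Phi_{k,l}(f)\|_\ph\le\e_l$. Hence $\Phi_{k,l}(f)(s)$ converges in $\|\cdot\|_\ph$ for each $s$, necessarily to $\Gamma_k(f)(s)$. This proves the first inequality. By \eqref{eq:comp},
\begin{equation}
\|\Phi_{k,l}(f^*f)-\Phi_{k,l}(f)^*\Phi_{k,l}(f)\|\le(2\e_k)^2.
\end{equation}
At each $s$, the first term tends weak$^*$ along $\omega$ to $\Gamma_k(f^*f)(s)$, and the second tends strongly to $\Gamma_k(f)(s)^*\Gamma_k(f)(s)$. Closed balls are weak$^*$ closed, so the second inequality follows.

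Let $\cA$ be the norm closure of the increasing union $\cA_0=\bigcup_k\Gamma_k(E_k)$. It is a separable self-adjoint subspace of $\cN$ containing $1$. Given $a=\Gamma_{k_0}(f)$ with $f\in E_{k_0}$, we write $f_k=\Phi_{k_0,k}(f)\in E_k$ for $k\ge k_0$. Then
\begin{equation}\label{eq:reps}
a=\Gamma_k(f_k),\qquad\|a\|\le\|f_k\|\le\|f\|.
\end{equation}
If $a'=\Gamma_{k_0}(f')$ is another such element, then $f_kf_k'\in E_k$ for $k>k_0$, by (b). From \eqref{eq:mult} and \eqref{eq:limit},
\begin{equation}
\|aa'-\Gamma_k(f_kf_k')\|\le2\e_k\|f\|\|f'\|\to0.
\end{equation}
So $aa'\in\cA$, and $\cA$ is a unital C$^*$-algebra.

\emph{Simplicity.}
Let $J$ be a non-zero closed ideal of $\cA$, and take a self-adjoint $b\in J$ of norm one. Choose a self-adjoint $a\in\cA_0$ with $\|a-b\|\le\frac15$, and represent it as in \eqref{eq:reps} with $f$ self-adjoint. For odd $k\ge k_0$, \eqref{eq:full} provides $w_1,\dots,w_N\in F_{k+1}$ with $N\le\dim F_{k+1}$ and
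\begin{equation}
\sum_lw_l^*w_l=1,\qquad\sum_lw_l^*f_{k+1}w_l=\lambda1,\qquad|\lambda|\ge\tfrac12\|f_k\|\ge\tfrac25.
\end{equation}
The elements $W_l=\Gamma_{k+1}(w_l)$ lie in $\cA$ by (a), and $\sum_lW_l^*W_l\le1$ by the Schwarz inequality. Two applications of \eqref{eq:mult}, together with \eqref{eq:limit}, give
\begin{equation}
\|\Gamma_{k+1}(w_l^*f_{k+1}w_l)-W_l^*aW_l\|\le4\e_{k+1}\|f\|.
\end{equation}
Summing over $l$ and using (c), we obtain
\begin{equation}
\Big\|\sum_lW_l^*bW_l-\lambda1\Big\|\le\tfrac15+4N\e_{k+1}\|f\|\le\tfrac15+2\e_k\|f\|.
\end{equation}
For large $k$ this is less than $|\lambda|$. Then $J$ contains an invertible element, so $\cA$ is simple.

Put $A=\ev_1(\cA)$. By simplicity, $\ev_1\colon\cA\to A$ is an isomorphism. Denote its inverse by $\gamma$.

\emph{Property \textup{(ii)} and density.}
Let $\sigma_k=\ev_1\circ\Gamma_k\circ\iota$. For $l\ge k$, condition (a) gives $\Gamma_k(\iota(B_l))=\Gamma_l(\Phi_{k,l}(\iota(B_l)))\subseteq\cA$. Therefore $\sigma_k(B)\subseteq A$. For $b\in B_k$ we have $\iota(b)\in E_k$, so $\|\sigma_k(b)-b\|_\ph\le2\e_k\|b\|$ by \eqref{eq:limit}. This proves (ii). It also shows that the weak closure of $A$ contains $B$, and hence equals $M$.

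\emph{Property \textup{(i)}.}
For even $k$, the map $\Gamma_{k+1}\circ\Theta_k$ takes values in $\cA$ by (d). Let $a\in\cA_0$ be represented as in \eqref{eq:reps}, scaled so that $\|f\|\le1$, and let $k\ge k_0$ be even. Then $\|a-f_{k+1}\|\le2$, and $\|a-f_{k+1}\|_\ph\le2\e_{k+1}$ by \eqref{eq:limit}. Since $f_{k+1}=\Phi_k(f_k)$, condition (e) and \eqref{eq:fixed} give
\begin{equation}
\|\Theta_k(a)-f_{k+1}\|\le\|\Theta_k(a-f_{k+1})\|+\|\Theta_k(f_{k+1})-f_{k+1}\|\le2\e_k.
\end{equation}
Applying $\Gamma_{k+1}$, we get $\|\Gamma_{k+1}(\Theta_k(a))-a\|\le2\e_k$.

Fix $\cC\in\mathfrak C$. Along the even indices $k$ with $\cC_k=\cC$, the maps $\Gamma_{k+1}\circ\Theta_k$ are uniformly bounded, so they converge to the identity on all of $\cA$. Transported to $A$, they have the form \eqref{eq:form} with
\begin{equation}
\alpha=\EE_{F_k}\circ\ev_0\circ\gamma,\qquad\pi_j=\ev_{t_{j-1}}\circ\gamma,\qquad\beta=\ev_1\circ\Gamma_{k+1}\circ\Psi_k.
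\end{equation}
The condition on the range of $\beta$ follows from (d).
\end{proof}

\section{The Cowling--Haagerup constant}\label{sec:constant}

Part (i) of Theorem~\ref{thm:main} will give $\Lambda(A)\le\Lambda^w(M)$. For the reverse inequality, we use part (ii) to turn finite rank maps on $A$ into finite rank maps on $M$. These need not be normal, which is remedied by the following known duality argument (compare \cite[Corollary~5]{Oz07}).

\begin{lemma}\label{lem:normal}
Let $r\in\N\cup\{\infty\}$, and let $Z$ be a finite dimensional subspace of a C$^*$-algebra $A$. If $r=\infty$, assume that $A$ is exact. Then every linear map $S\colon M\to Z$ with $\|S\|_{(r)}<C$ is a point-norm limit of normal maps $T\colon M\to Z$ with $\|T\|_{(r)}\le C$.
\end{lemma}
\begin{proof}
Choose $\kappa>1$ with $\kappa\|S\|_{(r)}\le C$. There is an injective complete contraction $j\colon Z\to\Mat_m$, for some $m$, such that
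\begin{equation}\label{eq:j}
\|j^{-1}\colon j(Z)\to Z\|_{(r)}\le\kappa,\qquad\|j\circ S\|_\cb\le\|S\|_{(r)}.
\end{equation}
For $r=\infty$, this is the local characterisation of exactness (\cite{Pi95}). For $r<\infty$, the norm on $\Mat_r(Z)$ is the supremum of the seminorms induced by the complete contractions $Z\to\Mat_r$. By compactness, the direct sum $j$ of finitely many of these satisfies the first inequality. The second follows from Smith's lemma, which says that $\|\cdot\|_\cb=\|\cdot\|_{(r)}$ for maps into $\Mat_r$. Both facts can be found in \cite[Chapter~2]{ER}.

With the completely bounded norm, the normal maps $M\to\Mat_m$ form the space $\Mat_m(M_*)$. Its bidual is isometrically $\Mat_m(M^*)$, the space of all completely bounded maps $M\to\Mat_m$ (\cite[Section~1.4]{BLM}). Under this identification, the bidual of the subspace $j(Z)\otimes M_*$ is $j(Z)\otimes M^*$. By Goldstine's theorem, $j\circ S$ is a pointwise limit of normal maps $M\to j(Z)$ of completely bounded norm at most $\|j\circ S\|_\cb$. Composing these with $j^{-1}$ and using \eqref{eq:j} completes the proof.
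\end{proof}

We treat all matrix levels at once. Theorem~\ref{thm:A} is the case $r=\infty$.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:constants}
There is a separable, unital, weakly dense C$^*$-subalgebra $A\subseteq M$ such that $\Lambda_r(A)=\Lambda_r^w(M)$ for every $r\in\N\cup\{\infty\}$. If $M$ has no finite type I summand, then $A$ can be chosen simple.
\end{theorem}
\begin{proof}
Assume first that $M$ has no finite type I summand. For $r\in\N\cup\{\infty\}$ and rational $C>0$, let $\cC_{r,C}$ be the convex set of normal finite rank maps $T\colon M\to M$ with $\|T\|_{(r)}\le C$. Let $\mathfrak C$ consist of the sets $\cC_{r,C}$ with $C>\Lambda^w_r(M)$. These are approximating families.

When $C<\Lambda^w_r(M)$, choose instead a finite set $X_{r,C}\subseteq M$ and a weak$^*$ open neighbourhood $U_{r,C}$ of $0$ such that no $T\in\cC_{r,C}$ satisfies
\begin{equation}\label{eq:witness}
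T(x)-x\in U_{r,C}\quad\text{for all }x\in X_{r,C}.
\end{equation}
By a result of Kirchberg (\cite[Lemma~3.4]{Ki93}, see also \cite[Section~3]{Oz04}), every countable subset of $M$ lies in a separable C$^*$-subalgebra $B$ for which the inclusion $B\to B^{**}$ extends to a completely positive contraction $\theta\colon M\to B^{**}$. Choose such a $B$ that is weakly dense and contains all the sets $X_{r,C}$. Let $A$ be given by Theorem~\ref{thm:main}, with $R_T=T(M)$.

Let $C>\Lambda^w_r(M)$ be rational, so that $C>1$. The maps \eqref{eq:form} associated with $\cC_{r,C}$ have finite rank, take values in $A$, and have $\|\cdot\|_{(r)}\le C$. Hence $\Lambda_r(A)\le\Lambda^w_r(M)$.

Suppose that $\Lambda_r(A)<C<\Lambda^w_r(M)$ for some rational $C$. By Theorem~\ref{thm:main}(ii), some $\sigma_k$ satisfies \eqref{eq:witness}. As $U_{r,C}$ is norm open, there is a finite rank map $S\colon A\to A$ with $\|S\|_{(r)}<C$ such that $S\circ\sigma_k$ also satisfies \eqref{eq:witness}. The map
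\begin{equation}
(S\circ\sigma_k)^{**}\circ\theta\colon M\to S(A)
\end{equation}
extends $S\circ\sigma_k$ and has $\|\cdot\|_{(r)}<C$. If $r=\infty$, then $A$ has the CBAP and is therefore exact (\cite[Section~12.4]{BO}). So in all cases Lemma~\ref{lem:normal} produces $T\in\cC_{r,C}$ satisfying \eqref{eq:witness}. This contradiction proves that $\Lambda_r(A)=\Lambda^w_r(M)$.

In general, write $M=M_0\oplus M_1$, where $M_0$ has no finite type I summand and $M_1=\prod_n\Mat_n(L_n)$ with each $L_n$ abelian. Zero summands are to be omitted. Let $A_0\subseteq M_0$ be as above. Choose separable weakly dense C$^*$-subalgebras $D_n\subseteq L_n$, and let $A_1$ be generated by $1_{M_1}$ and the $c_0$-sum $\bigoplus_n\Mat_n(D_n)$. Then $A_1$ is nuclear and $M_1$ is semidiscrete, so $\Lambda_r(A_1)=\Lambda^w_r(M_1)=1$. The constant of a direct sum of two algebras is the maximum of the two constants. Hence $A=A_0\oplus A_1$ is as required.
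\end{proof}

\section{Applications}\label{sec:applications}

The bounded approximation constant of a Banach space is the infimum of all $C$ such that its identity map is a point-norm limit of finite rank operators of norm at most $C$. The metric approximation property means that this constant is $1$.

\begin{theorem}[Theorem~\ref{thm:B}]
The algebra $A$ of Theorem~\ref{thm:constants} has the same bounded approximation constant as $M_*$.
\end{theorem}
\begin{proof}
The constant of $A$ is $\Lambda_1(A)=\Lambda^w_1(M)$. The normal finite rank maps on $M$ are exactly the adjoints of the finite rank operators on $M_*$, and point-weak$^*$ convergence on $M$ corresponds to point-weak convergence on $M_*$. A convex set of operators has the same point-weak and point-norm closure. So $\Lambda_1^w(M)$ is the constant of $M_*$.
\end{proof}

Following \cite{Pi21}, $M$ has the \emph{weak$^*$ positive approximation property} if $\id_M$ is a point-weak$^*$ limit of normal unital positive finite rank maps. It is \emph{seemingly injective} if $\id_M=v\circ u$ for a normal unital positive map $u\colon M\to B(H)$ and a complete contraction $v\colon B(H)\to M$. By the main theorem of \cite{Pi21}, this holds if and only if $\id_M$ is a point-weak$^*$ limit of compositions $M\to\Mat_n\to M$ of unital positive maps, the first of which is normal. Free group factors are examples.

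\begin{theorem}[Theorem~\ref{thm:C}]
If $M$ has the weak$^*$ positive approximation property, there is a separable, unital, weakly dense C$^*$-subalgebra $A\subseteq M$ such that $\id_A$ is a point-norm limit of unital positive finite rank maps. If $M$ is seemingly injective, these can be chosen to factor through finite dimensional C$^*$-algebras by unital positive maps.
\end{theorem}
\begin{proof}
Both hypotheses pass to direct summands, since the identity map of a summand factors through $M$ by normal u.c.p.\ maps. The finite type I summand is handled by the nuclear algebra $A_1$ in the proof of Theorem~\ref{thm:constants}. So we may assume that $M$ has no such summand.

For the first assertion, apply Theorem~\ref{thm:main} to the approximating family of all normal unital positive finite rank maps, with $R_T=T(M)$ and any $B$. The maps \eqref{eq:form} are then unital, positive and of finite rank.

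If $M$ is seemingly injective, let $\cC$ consist of the maps $T=v\circ u$, where $D$ is a finite dimensional C$^*$-algebra, $u\colon M\to D$ and $v\colon D\to M$ are unital and positive, and $u$ is normal. Taking direct sums shows that $\cC$ is convex, so it is an approximating family by Pisier's theorem. Fix one factorisation of each $T\in\cC$, and apply Theorem~\ref{thm:main} with $R_T=v(D)$. If $T_j=v_j\circ u_j$ factors through $D_j$, then \eqref{eq:form} is the composition of the unital positive maps
\begin{align}
(\alpha,u_1\circ\pi_1,\dots,u_n\circ\pi_n)&\colon A\to F\oplus D_1\oplus\dots\oplus D_n,\\
\beta\circ(\id_F\oplus v_1\oplus\dots\oplus v_n)&\colon F\oplus D_1\oplus\dots\oplus D_n\to A.
\end{align}
This is the required factorisation.
\end{proof}

\begin{remark*}
The homomorphisms $\pi_j$ in \eqref{eq:form} need not extend normally to $M$. So, in contrast with the group case, we do not obtain a single sequence of maps that works for both $A$ and $M$. The proof also relies on the boundedness of the approximating families, and it leaves open the analogue of Theorem~\ref{thm:A} for the weak$^*$ operator approximation property (\cite{HK94}).
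\end{remark*}

\end{document}
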